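\documentclass{amsart}

\usepackage{mathrsfs,amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[APS-type conditions and spectral triples via positivity]%
{Spectral triples for Atiyah-Patodi-Singer type conditions: a short proof via positivity}
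\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Battisti and Seiler associate a regular spectral triple with elliptic, self-adjoint boundary problems of
Atiyah-Patodi-Singer type and, for Dirac operators, determine the norm closure of its algebra. We give short
proofs of both results. Regularity is derived from the fact that a hermitian matrix $Z$ is non-negative if
$MZ+ZM$ is, for some positive definite $M$. The closure is found by conjugating the tangential operator with
$e^{itf}$ and observing that no line stays close to a half-line. Neither step uses operator integrals or
asymptotic expansions. We also supply a proviso that is needed when the boundary condition couples different
components of the boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A self-adjoint boundary condition for a Dirac operator on a compact manifold $\Omega$ singles out an algebra of
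smooth functions, namely those preserving the domains of all powers of the operator. Iochum and Levy \cite{IoLe}
showed that, for local conditions, this algebra yields a regular spectral triple. Battisti and Seiler \cite{BaSe}
treated a class of non-local conditions containing those of Atiyah, Patodi and Singer \cite{APS}. Their main
result has two parts. The triple is regular, and its algebra is the largest one with this property
\cite[Theorem 4.2]{BaSe}. For Dirac operators with APS conditions, the closure of the algebra consists of the
continuous functions that are locally constant on $\pO$ \cite[Theorem 4.9]{BaSe}. We prove these statements as
Theorems \ref{thm:regular} and \ref{thm:closure}. Each contains one substantial step, and in both cases we replace
that step by a few lines based on positivity.

For regularity, the step is the passage from commutators with $\calD^2$, which can be computed, to commutators
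with $|\calD|$. In \cite{BaSe} it is quoted from \cite[Lemma 2.6]{IoLe}, which rests on Connes' Lemma 13.2 in
\cite{Co13}. There, $|\calD|$ is written as an integral of resolvents and one commutator with $|\calD|$ is
controlled by two with $\calD^2$. The versions of Connes and Moscovici \cite[Appendix B]{CoMo}, Higson
\cite{Hig} and Uuye \cite{Uuye} go through an abstract pseudodifferential calculus. We show in the Appendix that
the step is a matter of linear algebra: for self-adjoint $b$ and $\Lambda=(1+\calD^2)^{1/2}$,
 $$\big\|[\Lambda,\cdot]^k(b)\big\|\le 2^{-k}\big\|[\calD^2,\cdot]^k(b)\,\Lambda^{-k}\big\|.$$
The only tool is Lyapunov's positivity lemma for the symmetrized product of matrices, whose proof takes one line.
Its use for extracting square roots in matrix inequalities is classical, see \cite[Section 1.2]{Bha}, and the
displayed estimate is a relative of the Heinz inequality. What we add is the application to regularity.

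For the closure, the step is to show that a function $f$ on $\pO$ commuting with the APS projection is locally
constant. In \cite{BaSe} this is done with the explicit symbol of the projection, separately for even and odd
dimension, the composition formula to second order, and a lemma on homogeneous functions. We instead conjugate the
tangential operator with $e^{itf}$, in the spirit of Pauli's argument that a semibounded Hamiltonian has no
conjugate time operator. This works in all dimensions at once, including $\dim\Omega=2$, where symbols carry too
little information (Remark \ref{rem:circle}).

The statement about the closure needs a proviso. If the dimension is odd and the tangential operator has a kernel,
the conditions admitted in \cite{BaSe} may couple different components of $\pO$, and then the closure is smaller
than asserted there. Theorem \ref{thm:closure} determines it in every case, and Section \ref{sec:example} gives an
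example.

The remaining, routine parts of the argument follow \cite{IoLe} and \cite{BaSe} and are proved here in full. We
take from the literature only standard elliptic theory: the facts recalled in Sections \ref{sec:real} and
\ref{sec:dirac}, and Weyl's law for the Laplacian.

\textbf{Convention:} $\Omega$ is a compact Riemannian manifold with boundary, of dimension $n$, and $E$ is a
non-zero hermitian vector bundle over it. Both have product structure near $\pO$, where $x_n$ is the inward normal
coordinate. We write $\calH=L^2(\Omega,E)$, with norm $\|\cdot\|$, and $H^s=H^s(\Omega,E)$. Restriction to $\pO$ is
denoted by $\gamma_0$. Functions are identified with multiplication operators, so their operator norm is the
supremum norm. References to \cite{BaSe} are to the version of March 2015.

\section{Realizations subject to APS-type boundary conditions}\label{sec:real}

Pseudodifferential operators on the double of $\Omega$ are always classical and have the transmission property.
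They form an algebra containing the smooth functions. If one of two operators of orders $k$ and $m$ has scalar
principal symbol, their commutator has order $k+m-1$. Let $Q_+=r_+Qe_+$, where $e_+$ is extension by zero and
$r_+$ is restriction to $\Omega$. If $Q$ has order $k\ge0$, then (see \cite[Section 2.5]{Grub})
\begin{equation}\label{eq:map}
 Q_+:H^{s+k}\longrightarrow H^s\quad\text{is continuous for } s\ge0.
\end{equation}

Let $A$ have order one. An \emph{APS-type boundary condition} is an operator $T=P(S\gamma_0+T')$, where $S$ and
$P=P^2$ are classical pseudodifferential operators of order zero on $\pO$ and $T'$ is a trace operator of order
$1/2$ and type $0$. The realization $\calD=(A_+)_T$ is the restriction of $A_+$ to $\{u\in H^1\mid Tu=0\}$. It is
\emph{elliptic} if the principal symbol of $A$ is invertible over $\Omega$, and so is the principal boundary symbol
of $(A_+,T)^t$, its second component being regarded as a map into the range of the symbol of $P$.

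An elliptic problem has a parametrix \cite[Section 2.1]{Schu}. In particular, there are operators $R$ and $G$,
with $R(H^s)\subset H^{s+1}$ for $s\ge0$ and $G(H^1)\subset\scrC^\infty(\Omega,E)$, such that $u=R\calD u+Gu$ for
$u\in\dom(\calD)$. By induction,
\begin{equation}\label{eq:reg}
 \dom(\calD^k)\subset H^k,\qquad k\in\nz.
\end{equation}
This is the only consequence of ellipticity that we use. If $\calD$ is also self-adjoint and
$\Lambda=(1+\calD^2)^{1/2}$, the closed graph theorem turns \eqref{eq:reg} into
\begin{equation}\label{eq:est}
 \|u\|_{H^k}\le C_k\|\Lambda^ku\|,\qquad u\in\dom(\calD^k).
\end{equation}

\section{Spectral triples for manifolds with boundary}\label{sec:spectral}

Let $\calA\subset\scrL(\calH)$ be a unital $*$-algebra and $\calD$ a self-adjoint operator with compact resolvent.
Then $(\calA,\calH,\calD)$ is a \emph{spectral triple of dimension $n$} if every $a\in\calA$ preserves
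$\dom(\calD)$, the commutator $[\calD,a]$ has a bounded extension $da$, and the eigenvalues
$\mu_1\le\mu_2\le\cdots$ of $|\calD|$ satisfy $\mu_j\sim j^{1/n}$. The last condition means that $\mu_j/j^{1/n}$
lies between two positive constants for large $j$.

Let $\dom(\delta)$ consist of those $b\in\scrL(\calH)$ that preserve $\dom(\calD)$ and for which $[|\calD|,b]$ has
a bounded extension $\delta(b)$.

\begin{definition}
A spectral triple is regular if $a,da\in\dom(\delta^k)$ for all $a\in\calA$ and $k\in\nz$.
\end{definition}

Put $\calH^\infty_\calD=\bigcap_k\dom(\calD^k)$ and consider the unital $*$-algebras
\begin{align*}
 \calA^0_\calD&=\{a\in\scrC^\infty(\Omega)\mid a\text{ and }a^*\text{ preserve }\dom(\calD)\},\\
 \calA^\infty_\calD&=\{a\in\calA^0_\calD\mid a\text{ and }a^*\text{ preserve }\calH^\infty_\calD\}.
\end{align*}

\begin{theorem}\label{thm:regular}
Let $\calD=(A_+)_T$ be an elliptic, self-adjoint realization of first order with APS-type boundary condition.
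Suppose that $A^2$ has scalar principal symbol and that
\begin{equation}\label{eq:plus}
 A_+Q_+=(AQ)_+\quad\text{for all pseudodifferential $Q$ of non-negative order.}
\end{equation}
Then the following statements hold$:$
\begin{enumerate}
 \item $(\calA^0_\calD,\calH,\calD)$ and $(\calA^\infty_\calD,\calH,\calD)$ are spectral triples of dimension $n$.
 \item $(\calA^\infty_\calD,\calH,\calD)$ is regular.
 \item $\calA^\infty_\calD$ contains every $*$-subalgebra of $\calA^0_\calD$ that gives a regular triple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $a\in\calA^0_\calD$, extended smoothly to the double, $[\calD,a]=[A,a]_+$ is bounded by \eqref{eq:map}.
On $\dom(\calD)$ the norms $\|\Lambda u\|$ and $\|u\|_{H^1}$ are equivalent, by \eqref{eq:map} and \eqref{eq:est},
so the resolvent is compact. If $\varphi$ is smooth and supported in the interior, then
$(A_+u,\varphi)=(u,(A^*)_+\varphi)$ for all $u\in H^1$, whence $\varphi\in\dom(\calD^*)=\dom(\calD)$. Thus
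$\scrC^\infty_0(\mathrm{int}\,\Omega,E)\subset\dom(\calD)\subset H^1$, and the min-max principle gives
 $$c\,(1+\lambda_j^{\mathrm{Neu}})\le 1+\mu_j^2\le C\,(1+\lambda_j^{\mathrm{Dir}}),\qquad c,C>0,$$
with the Neumann and Dirichlet eigenvalues of a connection Laplacian on $E$. Both grow like $j^{2/n}$ by Weyl's
law.

(2) By linearity it suffices to treat $b=a$ and $b=i\,da$ for real-valued $a\in\calA^\infty_\calD$. Such a $b$ is
bounded, self-adjoint and preserves $\calH^\infty_\calD$. Moreover $b=Q_+$, where $Q=a$ or $Q=i[A,a]$ has order
zero. Repeated use of \eqref{eq:plus} shows $A_+^p\,a\,A_+^q=(A^paA^q)_+$ for all $p,q\ge0$. Expanding the
commutators, we get
 $$[\calD^2,\cdot]^k(b)=\big([A^2,\cdot]^k(Q)\big)_+\quad\text{on }\calH^\infty_\calD.$$
As $A^2$ has scalar principal symbol, $[A^2,\cdot]^k(Q)$ has order $k$. So \eqref{eq:map} and \eqref{eq:est} give
 $$\big\|[\calD^2,\cdot]^k(b)u\big\|\le c_k\|\Lambda^ku\|,\qquad u\in\calH^\infty_\calD,$$
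and Proposition \ref{prop:crit} shows that $b\in\dom(\delta^k)$ for all $k$.

(3) Every $b\in\bigcap_k\dom(\delta^k)$ preserves $\dom(|\calD|^m)$ for all $m$. For $m=1$ this holds by
definition. The step from $m$ to $m+1$ follows from $|\calD|bu=b|\calD|u+\delta(b)u$, on applying the inductive
hypothesis to $b$ and $\delta(b)$. Now take $b=a$ and $b=a^*$.
\end{proof}

\subsection{Self-adjoint realizations of Dirac operators}\label{sec:dirac}

Let $E$ be a Clifford module and $D$ its Dirac operator. Near the boundary,
 $$D=\Gamma(\partial_{x_n}+B),\qquad \Gamma^*=\Gamma^{-1}=-\Gamma,\qquad \Gamma B=-B\Gamma,$$
where $\Gamma$ is a bundle map and the tangential operator $B$ is a self-adjoint, elliptic differential operator
of first order on $\pO$. We write $P_{\ge0}$, $P_{>r}$, etc.\ for the spectral projections of $B$; recall that
$P_{\ge0}$ is a classical pseudodifferential operator of order zero.

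From now on $\calD$ is the realization of $D$ subject to $P\gamma_0u=0$, where $P$ is any classical
pseudodifferential \emph{orthogonal} projection such that
\begin{equation}\label{eq:P}
 P-P_{\ge0}\ \text{ has order }-1,\qquad \Gamma P=(1-P)\Gamma.
\end{equation}
The three conditions used in \cite[Section 4.1]{BaSe} are of this kind:
\begin{itemize}
 \item[a)] $n$ is even, $E=E_+\oplus E_-$ is split by the chirality, and $P$ equals $P_{\ge0}$ on sections of
  $E_+$ and $\Gamma P_{<0}\Gamma^*=P_{>0}$ on sections of $E_-$.
 \item[b)] $n$ is odd, $B$ is invertible, and $P=P_{\ge0}$.
 \item[c)] $n$ is odd and $P=P_{>r}+P_g$, cf.\ \cite{DaFr}. Here $r>0$ is not an eigenvalue of $|B|$, the spaces
  $K^\pm$ are the $\pm i$-eigenspaces of $\Gamma$ in the range of $P_{(-r,r)}$, and $P_g$ is the orthogonal
  projection onto the graph of a unitary map $g:K^+\to K^-$.
\end{itemize}
In each case $P-P_{\ge0}$ is smoothing. The second condition in \eqref{eq:P} holds because $\Gamma$ exchanges the
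eigenspaces of $B$ for $\lambda$ and $-\lambda$, the two chiral halves of $\ker B$ in a), and the graphs of $g$
and $-g$ in c).

We recall the classical theory, see \cite[Theorems 7.17 and 7.20]{BB12} and \cite{BB16}. If $1-P-P_{\ge0}$ is
elliptic, then $P\gamma_0u=0$ is an elliptic boundary condition and \eqref{eq:reg} holds. The realization is then
self-adjoint precisely if $\Gamma$ exchanges the kernel and the range of $P$. Both requirements follow from
\eqref{eq:P}, the first because the principal symbol of $1-P-P_{\ge0}$ is an involution.

Since $D^2$ has scalar principal symbol and differential operators satisfy \eqref{eq:plus}, Theorem
\ref{thm:regular} applies to $\calD$. In case a) the two triples are even: the chirality commutes with $P$, hence
preserves $\dom(\calD)$, and it commutes with functions and anticommutes with $D$.

\subsection{Spectral triples based on Dirac operators}\label{sec:closure}

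\begin{proposition}\label{prop:const}
A real-valued function $f\in\scrC^\infty(\pO)$ that commutes with $P$ is locally constant.
\end{proposition}

\begin{proof}
Let $J=2P-1$. Then $J^2=1$, and $BJ=|B|+M$, where $M=2B(P-P_{\ge0})$ is bounded by \eqref{eq:P}. The commutator
$\sigma=[B,f]$ is a bundle map, and the Leibniz rule gives $e^{-itf}Be^{itf}=B+it\sigma$. Fix a smooth section
$v$ over $\pO$ of $L^2$-norm one and put $v_t=e^{itf}v$. Since $e^{itf}$ is unitary and commutes with $J$,
 $$(BJv,v)+it(\sigma Jv,v)=(BJv_t,v_t)=(|B|v_t,v_t)+(Mv_t,v_t),\qquad t\in\rz.$$
The right-hand side stays within distance $\|M\|$ of the half-line $[0,\infty)$. The left-hand side runs through
an entire line in $\cz$, unless $(\sigma Jv,v)=0$. Hence $(\sigma Jv,v)=0$ for all $v$, so $\sigma J=0$ by
polarization, and $\sigma=0$. Up to a constant factor, $\sigma$ is the principal symbol of $B$ at the differential
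of $f$. As $B$ is elliptic, this differential vanishes.
\end{proof}

\begin{remark}\label{rem:circle}
For $B=-i\partial_\theta$ on the circle, $[P_{\ge0},f]$ is smoothing for every smooth $f$. So for $n=2$ the
proposition cannot be obtained by comparing symbols. Accordingly, \cite[Lemma 4.8]{BaSe} requires at least two
variables, as the sign function on $\rz\setminus\{0\}$ shows.
\end{remark}

Let $\scrC_\partial(\Omega)$ denote the continuous functions on $\Omega$ that are locally constant on $\pO$.

\begin{theorem}\label{thm:closure}
The closures of $\calA^\infty_\calD$ and of $\calA^0_\calD$ in $\scrL(\calH)$ both equal
 $$\scrC_P(\Omega):=\big\{a\in\scrC_\partial(\Omega)\mid a|_\pO\text{ commutes with }P\big\}.$$
This is all of $\scrC_\partial(\Omega)$ whenever $\pO$ is connected, and always in the cases \textnormal{a)} and
\textnormal{b)}. In case \textnormal{c)} it is all of $\scrC_\partial(\Omega)$ if, and only if, the graph of $g$ is
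invariant under the locally constant functions on $\pO$.
\end{theorem}

\begin{proof}
Let $a\in\calA^0_\calD$ be real-valued and $f=a|_\pO$. For every smooth $v$, the section $(1-P)v$ is the boundary
value of an element of $\dom(\calD)$. Hence $Pf(1-P)=0$ and, taking adjoints, $(1-P)fP=0$. So $f$ commutes with
$P$, and Proposition \ref{prop:const} gives $a\in\scrC_P(\Omega)$. By linearity, $\calA^0_\calD$ is contained in
the closed $*$-algebra $\scrC_P(\Omega)$.

Let $V$ consist of the smooth functions in $\scrC_P(\Omega)$ that are locally constant in a neighborhood of $\pO$.
By \eqref{eq:reg}, $\calH^\infty_\calD$ is the space of smooth $u$ with $P\gamma_0D^ku=0$ for all $k\ge0$. For
$a\in V$ we have $P\gamma_0D^k(au)=a|_\pO\,P\gamma_0D^ku$, so $V\subset\calA^\infty_\calD$. Any
$a\in\scrC_P(\Omega)$ agrees on $\pO$ with an element of $V$, and the difference is a uniform limit of functions in
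$\scrC_0^\infty(\mathrm{int}\,\Omega)\subset V$. Thus $V$ is dense in $\scrC_P(\Omega)$, which proves the first
claim.

The other claims follow because locally constant functions on $\pO$ commute with the chirality and with $B$,
hence with all spectral projections of $B$.
\end{proof}

\subsection{Example: A condition coupling two boundary components}\label{sec:example}

The invariance condition in case c) can fail. Take $\Omega=[0,1]$, $E=\Omega\times\cz$ and $D=-i\,d/dx$. Then
$B=0$, and $K^\pm$ are the fibres over the two end points. For $g=-1$ the boundary condition reads $u(0)=u(1)$,
and
 $$\scrC_P(\Omega)=\{a\in\scrC([0,1])\mid a(0)=a(1)\}.$$
This is the algebra of continuous functions on a circle, which is not isomorphic to
$\scrC_\partial(\Omega)=\scrC([0,1])$. The same coupling is possible on $[0,1]\times\mathbb{T}^2$ with the trivial
spin structure, by letting $g$ send the constant spinors on each end to those on the other end.

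\section{Appendix: Commutators and positivity}\label{sec:appendix}

\begin{lemma}[Lyapunov]\label{lem:lyap}
Let $M$ and $Z$ be hermitian matrices, $M$ positive definite. If $MZ+ZM\ge0$, then $Z\ge0$.
\end{lemma}

\begin{proof}
If $Zv=\lambda v$ with $v\ne0$, then $0\le((MZ+ZM)v,v)=2\lambda(Mv,v)$, so $\lambda\ge0$.
\end{proof}

Now let $\calD$ be any self-adjoint operator with compact resolvent in a Hilbert space $\calH$. Define $\Lambda$,
$\calH^\infty_\calD$ and $\delta$ as before, and let $\calF\subset\calH^\infty_\calD$ be the linear span of the
eigenvectors of $\calD$.

\begin{proposition}\label{prop:crit}
Let $b=b^*\in\scrL(\calH)$ preserve $\calH^\infty_\calD$, and assume that for every $k\in\nz$
\begin{equation}\label{eq:hyp}
 \big\|[\calD^2,\cdot]^k(b)u\big\|\le c_k\|\Lambda^ku\|,\qquad u\in\calF.
\end{equation}
Then, for every $k$, we have $\|[\Lambda,\cdot]^k(b)u\|\le2^{-k}c_k\|u\|$ on $\calF$, and $b\in\dom(\delta^k)$.
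\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of finitely many eigenvectors of $\calD$; it commutes with
$\Lambda$. On its range consider the hermitian matrices
 $$X=[i\Lambda,\cdot]^k(\Pi b\Pi),\qquad Y=[i\Lambda^2,\cdot]^k(\Pi b\Pi).$$
They are the compressions of $i^k[\Lambda,\cdot]^k(b)$ and $i^k[\calD^2,\cdot]^k(b)$. In particular,
$\|Yu\|\le c_k\|\Lambda^ku\|$ by \eqref{eq:hyp}. The map $L(Z)=\Lambda Z+Z\Lambda$ commutes with
$[\Lambda,\cdot]$, and $[\Lambda^2,Z]=L([\Lambda,Z])$. Therefore $Y=L^k(X)$. Since $L^k(1)=2^k\Lambda^k$, we have
 $$W:=c_k\Lambda^k\pm Y=L^k\big(2^{-k}c_k\pm X\big).$$
By the Cauchy-Schwarz inequality,
 $$\big((\Lambda^kW+W\Lambda^k)u,u\big)=2c_k\|\Lambda^ku\|^2\pm2\,\mathrm{Re}\,(Yu,\Lambda^ku)\ge0.$$
Lemma \ref{lem:lyap} with $M=\Lambda^k$ gives $W\ge0$. Applying it $k$ more times with $M=\Lambda$ gives
$2^{-k}c_k\pm X\ge0$, that is, $\|X\|\le2^{-k}c_k$. Any two vectors of the dense subspace $\calF$ lie in the range
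of some $\Pi$, so the asserted estimate follows.

It remains to pass to $\delta$. The difference $K=|\calD|-\Lambda$ is a bounded function of $\calD$, so it
preserves $\calF$ and $[K,\cdot]$ commutes with $[\Lambda,\cdot]$. By the binomial formula, the restriction of
$[|\calD|,\cdot]^k(b)=([\Lambda,\cdot]+[K,\cdot])^k(b)$ to $\calF$ has a bounded extension $b_k$, with $b_0=b$. For
$u\in\calF$,
 $$|\calD|b_ku=b_k|\calD|u+b_{k+1}u.$$
As $|\calD|$ is closed and $\calF$ is a core for it, $b_k$ preserves $\dom(\calD)$ and the identity holds there.
Hence $b_k\in\dom(\delta)$ and $\delta(b_k)=b_{k+1}$ for all $k\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M.\,F.\ Atiyah, V.\,K.\ Patodi, I.\,M.\ Singer,
\emph{Spectral asymmetry and Riemannian geometry I},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{77} (1975), 43--69.

\bibitem{BB12} C.\ B\"ar, W.\ Ballmann,
\emph{Boundary value problems for elliptic differential operators of first order},
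Surveys in Differential Geometry \textbf{17}, International Press, 2012, 1--78.

\bibitem{BB16} C.\ B\"ar, W.\ Ballmann,
\emph{Guide to elliptic boundary value problems for Dirac-type operators},
in: Arbeitstagung Bonn 2013, Birkh\"auser, 2016; arXiv:1307.3021.

\bibitem{BaSe} U.\ Battisti, J.\ Seiler,
\emph{Boundary value problems with Atiyah-Patodi-Singer type conditions and spectral triples},
arXiv:1503.02897.

\bibitem{Bha} R.\ Bhatia,
\emph{Positive Definite Matrices}, Princeton University Press, 2007.

\bibitem{Co13} A.\ Connes,
\emph{On the spectral characterization of manifolds},
J.\ Noncommut.\ Geom.\ \textbf{7} (2013), 1--82.

\bibitem{CoMo} A.\ Connes, H.\ Moscovici,
\emph{The local index formula in noncommutative geometry},
Geom.\ Funct.\ Anal.\ \textbf{5} (1995), 174--243.

\bibitem{DaFr} X.\ Dai, D.\,S.\ Freed,
\emph{$\eta$-invariants and determinant lines},
J.\ Math.\ Phys.\ \textbf{35} (1994), 5155--5194.

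\bibitem{Grub} G.\ Grubb,
\emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Hig} N.\ Higson,
\emph{The residue index theorem of Connes and Moscovici},
in: Surveys in Noncommutative Geometry, Clay Math.\ Proc.\ \textbf{6}, Amer.\ Math.\ Soc., 2006, 71--126.

\bibitem{IoLe} B.\ Iochum, C.\ Levy,
\emph{Spectral triples and manifolds with boundary},
J.\ Funct.\ Anal.\ \textbf{260} (2011), 117--134.

\bibitem{Schu} B.-W.\ Schulze,
\emph{An algebra of boundary value problems not requiring Shapiro-Lopatinskij conditions},
J.\ Funct.\ Anal.\ \textbf{179} (2001), 374--408.

\bibitem{Uuye} O.\ Uuye,
\emph{Pseudo-differential operators and regularity of spectral triples},
arXiv:0911.0816.

\end{thebibliography}

\end{document}
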